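\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\ini}{\mbox{\rm in}}
\title{Zariski's multiplicity conjecture for weighted homogeneous surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{
      \begin{minipage}[t]{4.2in}{\small
       2020 {\it Mathematics Subject Classification:\/} Primary 32S15;
       Secondary 32S25, 32S50.\\
       Key words and phrases: multiplicity, weighted homogeneous surface,
       non-isolated singularity, vertical monodromy}
       \end{minipage}}

\begin{abstract}
Let $V,V'\subset\bC^3$ be weighted homogeneous surfaces with arbitrary, possibly
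non-isolated, singularities. We prove that if their germs at the origin have the
same embedded topological type, then they have the same multiplicity.
\end{abstract}

\section{Introduction}

Let $w_1,w_2,w_3$ be positive integers without a common factor. A polynomial
$f\in\bC[x,y,z]$ is {\it weighted homogeneous} of degree $d>0$ with these weights if
$f(t^{w_1}x,t^{w_2}y,t^{w_3}z)=t^df(x,y,z)$. When $f$ is reduced we call
$V=f^{-1}(0)$ a {\it weighted homogeneous surface}. Its {\it multiplicity} $m(V)$
is the order of $f$ at the origin. Two hypersurfaces $V,V'\subset\bC^n$ have the
same {\it topological type} if there is a germ of a homeomorphism
$\varphi\colon(\bC^n,V,0)\to(\bC^n,V',0)$.

Zariski \cite{Zar} asked whether the topological type determines the multiplicity,
as it does for plane curves. A'Campo \cite{AC1} and L\^e \cite{Le} proved that it
distinguishes smooth points from singular ones. Fern\'andez de Bobadilla and
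Pe{\l}ka \cite{BP} answered the question positively for families of isolated
singularities. Counterexamples were recently announced in four variables
\cite{OA4} and, with weighted homogeneous equations, in a large number of variables
\cite{OAN}. The question remains open in three variables.

For weighted homogeneous surfaces with an isolated singularity a positive answer
was given by Saeki \cite{Sae} and by Xu and Yau \cite{XY}. Less is known when the
singular locus is a curve. The degree of a homogeneous surface is a topological
invariant, see \cite{FS,BFS} and, for a more general result, \cite{Sam2}. Silva and
Silva J\'unior \cite{SS1,SS2} settled the case of images of finitely determined
weighted homogeneous map germs. Sampaio \cite{Sam1} treated surfaces whose initial
form is a sum of powers of coordinates.

We answer the question for all weighted homogeneous surfaces.

\begin{Theorem}\label{T:main}
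Let $V,V'\subset\bC^3$ be weighted homogeneous surfaces, possibly with different
weights. If $V$ and $V'$ have the same topological type, then $m(V)=m(V')$.
\end{Theorem}

The surfaces may be reducible, their singularities are arbitrary, and the
homeomorphism need not preserve any orientation. In the isolated case the
multiplicity can be computed from the weights and the degree. This fails in general:
$x^7+y^5z$ and $x^7+y^3z^2$ have the same weights $(1,1,2)$, the same degree and the
same monodromy zeta function, but different orders. Moreover, a surface such as
$x^2=y^2z$ admits infinitely many systems of weights.

The paper is organized as follows. In Section~\ref{S:orbits} we attach to every
$\bC^*$-orbit in $V$ an upper bound for $m(V)$, which is sharp for an orbit of maximal
weight. In Section~\ref{S:ACampo} we use A'Campo's formula to express this bound by
Lefschetz numbers of the vertical and horizontal monodromies along the orbit.
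In Section~\ref{S:compare} we prove the theorem when $\varphi$ preserves the class
of a generic orbit. Otherwise we obtain strong numerical restrictions. They lead
to the key lemma, Lemma~\ref{L:Key}, and to the proof of Theorem~\ref{T:main} in
Section~\ref{S:proof}. The last section contains corollaries, among them an
extension of Saeki's theorem on the topological invariance of the weights.

%--------------------------------------------------
\section{Orbits and the monodromy}\label{S:orbits}

Until Section~\ref{S:proof} all surfaces are irreducible and have a non-isolated
singularity. The group $\bC^*$ acts by
$t\cdot(x,y,z)=(t^{w_1}x,t^{w_2}y,t^{w_3}z)$. By an {\it orbit} we mean the orbit
$O$ of a nonzero point. The order $k(O)$ of its isotropy group is the greatest common
divisor of the weights of the variables that do not vanish on $O$. An orbit
$O\subset V$ is called {\it smooth} or {\it singular} according as $V$ is smooth or
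singular along it. All but finitely many orbits in $V$ are smooth and have $k(O)=1$.

Let $\bP$ be the weighted projective plane of orbits, let $\bP_k$ be the set of
orbits with $k(O)=k$, and let $C\subset\bP$ be the curve defined by $f$. In the free
abelian group on the symbols $[j]$, where $j$ is a positive rational number, put
$$ Z=\sum_j Z_j[j]=\sum_k\chi(\bP_k\setminus C)\,[d/k]. $$
An orbit in $\bP_k\setminus C$ meets the Milnor fibre $F=f^{-1}(1)$ in $d/k$ points,
which are cyclically permuted by the monodromy $T$. Hence only integers $j$ occur in
$Z$ and
\begin{equation}\label{E:zeta}
 \prod_i\det\bigl(1-sT\mid H^i(F)\bigr)^{(-1)^i}=\prod_j(1-s^j)^{Z_j}.
\end{equation}

\begin{Lemma}\label{L:Z}
We have
$$Z+\sum_k\chi(\bP_k\cap C)\,[d/k]=[d/w_1]+[d/w_2]+[d/w_3].$$
Moreover $m(V)\geq d/\max w_i$, and $m(V)\leq j$ whenever $Z_j\neq0$.
\end{Lemma}

\begin{proof}
The set $\bP_k$ is a union of toric strata of $\bP$, and only the three vertices have
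nonzero Euler characteristic. This gives the formula. The lower bound is clear. If
$O\in\bP_k\setminus C$, then some monomial of $f$ does not vanish on $O$. Its
variables have weights at least $k$, so its order is at most $d/k$.
\end{proof}

Fix an orbit $O\subset V$ and a point $p=(p_1,p_2,p_3)\in O$, and put $k=k(O)$.
Permuting the variables, assume that $p_3\neq0$. Let $B$ be a small ball centered at
$p$ in the plane $z=p_3$, with coordinates $u=x-p_1$, $v=y-p_2$. The group $\mu_k$ of
$k$-th roots of unity acts on $B$ by $(u,v)\mapsto(\zeta^{w_1}u,\zeta^{w_2}v)$.
Put $g=f|_B$. We call $g=0$ the {\it transversal curve} at $O$. It is reduced, and
its analytic type does not depend on the choice of a transversal to $O$.

For $i=1,2$ define $\nu_i$ by $0\leq\nu_i<k$ and $\nu_i\equiv-w_i \pmod k$. Let
$\nu(g)$ be the weighted order of $g$ for the weights $(\nu_1,\nu_2)$, and put
$$ m(O)=\frac{d+\nu(g)}{k}. $$

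\begin{Lemma}\label{L:mO}
We have $m(V)\leq m(O)$, with equality if $k=\max w_i$. If $O$ is smooth, then
$m(O)=\lceil d/k\rceil$.
\end{Lemma}

\begin{proof}
The arc $t\cdot(p_1+\xi t^{\nu_1},p_2+\eta t^{\nu_2},p_3)$ is holomorphic in
$\tau=t^k$ and passes through the origin. For generic $\xi,\eta$ the order of $f$
along it, with respect to $\tau$, is $m(O)$. So $m(O)$ is an integer and
$m(O)\geq m(V)$. If $k=\max w_i$, the arc is a generic line. If $O$ is smooth, then
$g$ has a linear term and $\nu(g)<k$.
\end{proof}

%--------------------------------------------------
\section{A'Campo's formula}\label{S:ACampo}

We use the following result of A'Campo, in the version for singular spaces given in
\cite[Section~6.1]{Dim}.

\begin{Theorem}[\cite{AC2}]\label{T:AC}
Let $\tau\colon(Y,0)\to(\bC,0)$ be a holomorphic function on a complex space that is
smooth outside $\tau=0$. Let $R\colon\tilde Y\to Y$ be a resolution which is an
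isomorphism outside $\tau=0$ and such that $\tau\circ R$ has normal crossings. Then
the Lefschetz number of the monodromy of $\tau$ equals $\chi(\Sigma)$, where $\Sigma$
is the set of points of $R^{-1}(0)$ at which $\tau\circ R$ is a submersion.
\end{Theorem}

Keep the above notation. The {\it tube} around $O$ is the open set
$$N=\{t\cdot q:\ t\in\bC^*,\ q\in B\}\cong(\bC^*\times B)/\mu_k.$$
The function $\tau=t^k$ is well defined on $N$ and $f=t^dg$ there.

Suppose that $O$ is singular. Write $g=\prod g_j$, where the curves $g_j=0$ are the
$\mu_k$-orbits of the branches of $g=0$. We can choose the factors and integers $d_j$
so that $g_j(\zeta\cdot q)=\zeta^{d_j}g_j(q)$ and $\sum d_j=d$. Then $f_j=t^{d_j}g_j$
are functions on $N$ with product $f$. We call $S_j=\{f_j=0\}\setminus O$ a
{\it sheet} of $V$. It is a principal $\bC^*$-bundle over a punctured disc.

Put $N_j=N\setminus\{f_j=0\}$. The winding numbers of $(\tau,f_j)$ identify
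$H_1(N_j)$ with $\bZ^2$. The corresponding $\bZ^2$-covering of $N_j$ has the homotopy
type of the Milnor fibre of $g_j$. The deck transformations $(1,0)$ and $(0,1)$ are
the {\it vertical} and the {\it horizontal} monodromy. Let $\Lambda_j(n)$ be the
Lefschetz number of the deck transformation $(1,n)$, that is, of the monodromy of the
family of curves $f_j=c\tau^n$ over the circle $|\tau|=1$, where $0<|c|\ll1$.

The next corollary is an equivariant variant of the relation between Lefschetz numbers
and arcs found in \cite{AC2,DL}.

\begin{Corollary}\label{C:Lef}
The least integer $n\geq d_j/k$ with $\Lambda_j(n)\neq0$ equals $(d_j+\nu(g_j))/k$.
The sum of these integers over all $j$ is $m(O)$.
\end{Corollary}

\begin{proof}
Note that $\nu(g_j)\equiv-d_j\pmod k$. Put $e=kn-d_j\geq0$. The equation
$f_j=c\tau^n$ reads $g_j(u,v)=ct^e$. We must show that $\Lambda_j(n)=0$ if
$e<\nu(g_j)$ and $\Lambda_j(n)\neq0$ if $e=\nu(g_j)$.

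Let $e=0$. Then the monodromy is a generator of $\mu_k$ acting on the curve $g_j=c$,
and $\Lambda_j(n)$ is the Euler characteristic of its fixed set. If $\nu(g_j)>0$, then
$g_j$ vanishes on the fixed set of $\mu_k$ in $B$, so $\Lambda_j(n)=0$. If
$\nu(g_j)=0$, there are two possibilities. Either the fixed set in $B$ is a disc that
meets $g_j=c$ in a nonempty finite set, or $k=1$. In the latter case $g_j$ is
irreducible and $\Lambda_j(n)=1-\mu(g_j)$ is odd.

Let $e>0$. We apply Theorem~\ref{T:AC} to the function $\tau$ on
$$Y=\{g_j=ct^e\}/\mu_k\subset(\bC\times B)/\mu_k.$$
Through every point of $\Sigma$ passes a holomorphic section of $\tau\circ R$. Its
image in $Y$ lifts to an equivariant arc, which has the form
\begin{equation}\label{E:arc}
 u=t^{\nu_1}\xi(t^k),\qquad v=t^{\nu_2}\eta(t^k)
\end{equation}
with $\xi,\eta$ holomorphic. Hence $\Sigma$ is empty if $e<\nu(g_j)$.

It remains to consider $e=\nu(g_j)>0$. If one of the $\nu_i$ is zero, then $g_j=0$
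contains a coordinate axis, hence equals it, and $\Lambda_j(n)=1$. Otherwise perform
the weighted blowing-up with weights $(1,\nu_1,\nu_2)$. In the chart with coordinates
$\tau$, $\xi=u/t^{\nu_1}$, $\eta=v/t^{\nu_2}$ the proper transform of $Y$ has an
equation $\ini_\nu g_j(\xi,\eta)+\tau(\cdots)=c$, and $\tau$ is a submersion on it.
Resolve without changing this chart. By (\ref{E:arc}) every section passes through
the chart, so $\Sigma$ is the affine curve $\ini_\nu g_j=c$.

The initial form of a branch is, up to a constant, a power of $u$, of $v$, or of a
binomial $v^i-c'u^l$ with $i,l$ coprime. Since $\mu_k$ multiplies $\nu$-homogeneous
polynomials by constants, the same holds for $\ini_\nu g_j$. Thus $\chi(\Sigma)$ is a
positive multiple of $1$ or of $i+l-il$, and so it is not zero.
\end{proof}

%--------------------------------------------------
\section{Comparison of the two actions}\label{S:compare}

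Let $\varphi\colon(\bC^3,V,0)\to(\bC^3,V',0)$ be a homeomorphism. Objects attached
to $V'$ are marked with a prime, and we write $m=m(V)$, $m'=m(V')$. By \cite{AC1,Le},
$\varphi$ maps the germ of each singular orbit $O$ onto the germ of a singular orbit
$O'$, with degree $\epsilon=\pm1$ on $H_1$.

The map $\varphi$ induces homotopy equivalences of $\bC^3\setminus V$, $V_\reg$,
$N\setminus V$, $S_j$ and $N_j$ with the corresponding sets for $V'$. Indeed, the
homotopy types do not change if we intersect the first two sets with a small ball, or
replace $N$ by a piece $r_1<|t|<r_2$ of a thinner tube. Such neighborhoods can be
nested as
$\Omega_0\subset\varphi^{-1}(\Omega_0')\subset\Omega_1\subset\varphi^{-1}(\Omega_1')$.

The {\it linking number} of a loop, that is the winding number of $f$, identifies
$H_1(\bC^3\setminus V)$ with $\bZ$. Replacing $V'$ by its complex conjugate if
necessary, we assume that $\varphi$ preserves linking numbers. Passing to the infinite
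cyclic coverings and using (\ref{E:zeta}) we get
$$Z=Z'.$$

We denote by $\sigma$ the class of the loop $e^{i\theta}\cdot q$,
$0\leq\theta\leq2\pi$, in the fundamental group of any connected invariant set. It is
central. A {\it push-off} along a sheet is a loop in a punctured tubular neighborhood
of the sheet. Its class is determined by its projection to the sheet and by its
linking number. Taking $q$ close to a sheet we see the following.

\begin{itemize}
\item[(P)] The element $\varphi_*\sigma\in\pi_1(N'\setminus V')$ is central. For each
sheet $S_j'$ at $O'$ it is the push-off of $\varphi_*\sigma\in H_1(S_j')$ with linking
number $d$.
\end{itemize}

The kernel of $\tau_*\colon\pi_1(N\setminus V)\to\bZ$ is the group of the link of the
transversal curve. We use the following facts, see \cite{BM,EN}.

\begin{itemize}
\item[(L)] For a singular reduced plane curve germ, the groups of the boundary tori
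inject into the group of the link. If the center of this group is nontrivial, then the
curve is equisingular to a weighted homogeneous one. Unless the curve is a node, the
center is then generated by a generic orbit of the weighted circle action.
\end{itemize}

The quotient $\Gamma=\pi_1(V_\reg)/\langle\sigma\rangle$ is the orbifold fundamental
group of the noncompact curve $C_\reg=V_\reg/\bC^*$, whose punctures correspond to
the sheets. It is the free product of the free group $\pi_1(C_\reg)$ and of the groups
$\bZ/k(O)$, where $O$ runs over the smooth orbits. The element $\sigma$ has infinite
order. As in the isolated case \cite{Sae,XY}, we first use this Seifert structure.

\begin{Lemma}\label{L:rigid}
Suppose that $\varphi_*\sigma=\pm\sigma'$ in the homology of every sheet. Then $d=d'$,
$k(O)=k(O')$ for every singular orbit $O$, and $m=m'$. The assumption holds whenever
$\Gamma$ is not cyclic.
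\end{Lemma}

\begin{proof}
The group $\Gamma$ is cyclic if and only if $\pi_1(V_\reg)$ is abelian. If it is not
cyclic, then its center is trivial and loops around the punctures have infinite order.
So $\sigma$ generates the center of $\pi_1(V_\reg)$, and the groups of the sheets
inject into $\pi_1(V_\reg)$. The same holds for $V'$, which proves the last assertion.

Let $O$ be a singular orbit. Comparing the winding numbers of $\tau$ and $\tau'$ we get
$k(O)=k(O')$ and $\varphi_*\sigma=\epsilon\sigma'$ on every sheet at $O'$. By (P) the
central element $\varphi_*\sigma\cdot\sigma'^{-\epsilon}$ of $\pi_1(N'\setminus V')$
is the $(d-\epsilon d')$-th power of the meridian of every branch of $g'=0$. This
forces $d=\epsilon d'$. For one branch this follows from (L), and for several
branches from the independence of their meridians in the homology of the link
complement. Thus $\epsilon=1$, $d=d'$ and $\varphi_*\sigma=\sigma'$ in
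$\pi_1(N'\setminus V')$.

The map $\varphi_*\colon H_1(N_j)\to H_1(N_j')$ therefore fixes $(0,1)$ and sends
$(k,d_j)$ to $(k,d_j')$, where $k=k(O)$. Hence
$\Lambda_j(n)=\Lambda_j'(n+(d_j'-d_j)/k)$, and Corollary~\ref{C:Lef} gives
$m(O)=m(O')$.

By symmetry it suffices to show that $m'\leq m$. Let now $k=\max w_i$. If $V$ contains
no orbit with $k(O)=k$, then only one variable has weight $k$ and $Z_{d/k}=1$. So
$m'\leq d/k\leq m$ by Lemma~\ref{L:Z}. Otherwise $m=m(O)$ for such an orbit
$O\subset V$, by Lemma~\ref{L:mO}. If $O$ is singular, then $m'\leq m(O')=m$. If $O$ is
smooth, then $\Gamma'\cong\Gamma$ has an element of order $k$. So $k$ divides $k(O')$
for some smooth orbit $O'\subset V'$, and $m'\leq m(O')\leq\lceil d/k\rceil=m$.
\end{proof}

{\it In the rest of this section we assume that $\varphi_*\sigma\neq\pm\sigma'$ for
some sheet.} Both classes are primitive, so they are linearly independent. The groups
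$\Gamma$ and $\Gamma'$ are cyclic, which leaves two possibilities.

\begin{itemize}
\item There are two sheets, $C_\reg\cong\bC^*$, and all smooth orbits have $k(O)=1$.
We denote by $O_1,O_2$ the singular orbits at which the two sheets lie.
\item There is one sheet, $C_\reg\cong\bC$, and at most one smooth orbit has $k(O)>1$.
We denote by $O_1,O_2$, in either order, the singular orbit and this smooth orbit. If
there is no such smooth orbit we take an arbitrary one.
\end{itemize}

We choose $O_1',O_2'$ in the same way and number them compatibly with $\varphi$. The
surface $X=V\setminus(O_1\cup O_2\cup\{0\})$ is a principal $\bC^*$-bundle over
$\bC^*$, so $X\cong(\bC^*)^2$. Every sheet is homotopy equivalent to $X$, which
defines $\varphi_*\colon H_1(X)\to H_1(X')$. Let $\ell_i\in H_1(X)$ be the sum of the
small positive loops on those branches of the transversal curve at $O_i$ that lie in
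the $i$-th end of $X$. Let $\chi_i$ be the Euler characteristic of the Milnor fibre of
the transversal curve at $O_i$. Put
$$k_i=k(O_i),\qquad \kappa=w_1+w_2+w_3,\qquad
h=\frac{dk_1k_2}{w_1w_2w_3},\qquad A=\sum_j\frac{Z_j}{j}.$$

\begin{Lemma}\label{L:toric}
We have $O_1\neq O_2$, the number $h$ is a positive integer, $h=h'$, $\chi_i=\chi_i'$,
and
\begin{gather}
 h\sigma=k_2\ell_1+k_1\ell_2, \label{E:Euler}\\
 Z=[d/w_1]+[d/w_2]+[d/w_3]-[d/k_1]-[d/k_2], \label{E:Z}\\
 \kappa=k_1+k_2+Ad,\qquad h(\kappa-d)=\chi_1k_2+\chi_2k_1. \label{E:adj}
\end{gather}
Moreover $\varphi_*\ell_i=\pm\ell_i'$. If $O_i$ is singular, then the degree of
$\varphi$ on $O_i$ is the sign in $\varphi_*\ell_{3-i}=\pm\ell_{3-i}'$.
\end{Lemma}

\begin{proof}
A character $\psi$ of the torus $X$ is a weighted homogeneous rational function on $V$.
Its degree is its winding number $\langle\psi,\sigma\rangle$, and its total order on
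the branches in the $i$-th end is $\langle\psi,\ell_i\rangle$. B\'ezout's theorem in
$\bP$ gives
$$\frac{\langle\psi,\ell_1\rangle}{k_1}+\frac{\langle\psi,\ell_2\rangle}{k_2}
=\frac{d\,\langle\psi,\sigma\rangle}{w_1w_2w_3},$$
which is (\ref{E:Euler}).

Let $\deg_i\colon H_1(X)\to\bZ$ be the winding number of $\tau$ in the $i$-th end.
Since $\deg_i\ell_i=0$ and $\deg_i\sigma=k_i$, we get $\deg_i\ell_{3-i}=h$. So $h$ is
an integer. If $O_1=O_2$, then $\sigma$ spans the kernel of the nonzero form
$\deg_1-\deg_2$. This form is preserved by $\varphi$ up to sign, contrary to our
assumption. Thus $O_1\neq O_2$, each singular orbit has one sheet, and comparing the
$\bZ^2$-coverings gives $\chi_i=\chi_i'$. Lemma~\ref{L:Z} now gives (\ref{E:Z}). This
implies the first formula in (\ref{E:adj}) and $h=\prod j^{Z_j}=h'$.

The form $\omega=dx\wedge dy\wedge dz/df$ does not vanish on $X$. So it is the product
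of an invariant form $\omega_0$ and a character $\psi$ of degree $\kappa-d$. Along each
branch at $O_i$ the form $\omega_0$ has a simple pole. The form $\omega$ is a unit
times $dt\wedge du/(\partial g/\partial v)$, so the orders of its poles add up to twice
the delta invariant of the transversal curve. By Milnor's formula
$\langle\psi,\ell_i\rangle=\chi_i$, and (\ref{E:Euler}) gives the second formula in
(\ref{E:adj}).

If $O_i$ is smooth, then $\ell_i$ generates the kernel of $H_1(X)\to H_1(V_\reg)$. If
$O_i$ is singular, then $\ell_i$ is a generator of $\ker\deg_i$ multiplied by the
number of branches, which is the index of the image of $\deg_i$. Hence
$\varphi_*\ell_i=\pm\ell_i'$. The last assertion follows from $\deg_i\ell_{3-i}=h$.
\end{proof}

\begin{Lemma}\label{L:type}
If $O_i$ is singular, then the transversal curves at $O_i$ and $O_i'$ are equisingular
to the same curve $u^{Q_i}+v^{P_i}=0$, where $2\leq P_i\leq Q_i$, and
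$\varphi_*\ell_i=\ell_i'$. There are homomorphisms $L\colon H_1(X)\to\bZ$ and
$L'\colon H_1(X')\to\bZ$ such that $L=L'\circ\varphi_*$, $L(\sigma)=d$,
$L'(\sigma')=d'$, and $L(\ell_i)=P_iQ_i$ whenever $O_i$ is singular.
\end{Lemma}

\begin{proof}
Fix a singular $O_i$ and drop the index. The element
$\gamma=(\varphi_*\sigma)^{k'}\sigma'^{-\epsilon k}$ is central in
$\pi_1(N'\setminus V')$ and lies in the group of the link of $g'=0$. It is a push-off
of a nonzero class, so it is nontrivial by (L). Hence $g'=0$, and by symmetry $g=0$, is
equisingular to a weighted homogeneous curve. The group $\mu_k$ permutes the branches
of $g=0$ transitively, so this curve is equisingular to $u^Q+v^P=0$ with
$2\leq P\leq Q$.

Choose linear coordinates $u,v$ that diagonalize the action of $\mu_k$ and such that
$u=0$ is not tangent to the curve. Apply the Tschirnhaus transformation to the
Weierstrass polynomial of $g$ in $v$. This change of coordinates is equivariant. The
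$P$ Newton--Puiseux roots now have the form $v=cu^{Q/P}+\cdots$ with distinct
coefficients $c$. By transitivity these coefficients form one orbit of a finite
subgroup of $\bC^*$. After rescaling, $g=u^Q+v^P+\cdots$, where the dots stand for terms
above the Newton diagram.

Let $\zeta\in\mu_k$ multiply $u,v$ by $\zeta^{c_1},\zeta^{c_2}$, and put $U=t^{c_1}u$,
$W=t^{c_2}v$. On $N$ we have
\begin{equation}\label{E:model}
\begin{gathered}
 f=\tau^{\alpha}U^Q+\tau^{\beta}W^P+\cdots,\qquad \alpha,\beta\in\bZ,\\
 d=k\alpha+Qc_1=k\beta+Pc_2,\qquad \kappa\equiv c_1+c_2 \pmod k.
\end{gathered}
\end{equation}
Let $L$ be the winding number of $\tau^\alpha U^Q$ on the sheet. It is also the winding
number of $\tau^\beta W^P$. Then $L(\sigma)=d$ and $L(\ell)=PQ$. Define $L'$ in the same
way.

By (L), $\gamma$ is a power of the generic orbit of the weighted action in the plane.
For a node this is true because $\gamma$ is invariant under the exchange of the
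branches. So the linking number of $\gamma$ is the value of $L'$ on its projection to
the sheet. The same holds for $\sigma'$, hence for $\varphi_*\sigma$. By (P) we get
$L'(\varphi_*\sigma)=d$, and by symmetry $L(\varphi_*^{-1}\sigma')=d'$. Since $\sigma$
and $\varphi_*^{-1}\sigma'$ are independent, $L=L'\circ\varphi_*$, and $L$ does not
depend on the choice of the singular orbit. Evaluating at $\ell$ gives
$\varphi_*\ell=\ell'$ and $PQ=P'Q'$. Finally $P+Q-PQ=\chi=\chi'$, so $(P,Q)=(P',Q')$.
\end{proof}

\begin{Lemma}\label{L:ab}
Suppose that $m<m'$. After renumbering the orbits and a linear change of coordinates
that respects the weights, the following statements hold.
\begin{itemize}
\item[{\rm (i)}] $Z_j=0$ for $j\leq m$. The orbit $O_1$ is the punctured $z$-axis and
$k_1=w_3\geq w_1\geq w_2$. With $n_1=d/w_1$, $n_2=d/w_2$, $r=d/k_2$ we have
$$Z=[n_1]+[n_2]-[r],\qquad h=\frac{n_1n_2}{r},\qquad
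A=\frac1{n_1}+\frac1{n_2}-\frac1r.$$
\item[{\rm (ii)}] The numbers $a=L(\ell_1)/h$ and $b=L(\ell_2)/h$ satisfy
$d=ak_2+bk_1$ and $d'=ak_2'+bk_1'$.
\item[{\rm (iii)}] $\chi_1=h+(A-1)ha$ and $\chi_2=h+(A-1)hb$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Lemma~\ref{L:Z} for $V'$ gives $Z_j=0$ for $j\leq m$. Since $d/\max w_i\leq m$, the
symbol $[d/\max w_i]$ cancels in (\ref{E:Z}). So we may assume that $k_1=\max w_i$. Then
$O_1$ is a punctured line in the subspace of maximal weight, and the rest is clear.

\medskip
(ii) We also prove that at each singular orbit the Lefschetz numbers of its sheet
satisfy $\Lambda'=\Lambda$. If $\varphi_*\ell_i=\ell_i'$ for both $i$, then $\varphi$
has degree $1$ on the singular orbits, so $\Lambda'=\Lambda$, and (ii) follows from
(\ref{E:Euler}).

In the remaining case one orbit is singular, the other is smooth, and
$\varphi_*\ell=-\ell'$ for the class $\ell$ attached to the smooth one. Let $k$ and
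$k_*$ be the isotropy orders of the singular and of the smooth orbit, and put
$\lambda=L(\ell)$. Then
\begin{equation}\label{E:flip}
 hd=PQk_*+\lambda k,\qquad hd'=PQk_*'-\lambda k'.
\end{equation}
The higher terms in (\ref{E:model}) can be removed by an equivariant equisingular
deformation. So the deck transformation $(i,n)$ acts on the homology of the curve
$U^Q+W^P=1$ as the diagonal map with angles
\begin{equation}\label{E:angles}
 2\pi(n-i\alpha)/Q,\qquad 2\pi(n-i\beta)/P.
\end{equation}
In particular it has finite order. Since $\varphi$ has degree $-1$ on the singular
orbit, $\Lambda'(n)=\Lambda(-n)$. It is enough to prove that $\lambda=0$ and
$\Lambda(-n)=\Lambda(n)$.

By (\ref{E:angles}),
$$1-\Lambda(n)=E_Q(n-\alpha)\,E_P(n-\beta),$$
where $E_Q(j)=Q-1$ if $Q$ divides $j$, and $E_Q(j)=-1$ otherwise. This function
determines $\alpha/Q+\beta/P$ modulo $\bZ$. Indeed, if $P<Q$, its value is divisible by
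$Q-1$ exactly when $n\equiv\alpha\pmod Q$, and then we recover the second factor. If
$P=Q>2$, its value differs from $1$ exactly when $n$ is congruent to $\alpha$ or
$\beta$. If $P=Q=2$, its value is $(-1)^{\alpha+\beta}$. Therefore
$\alpha'/Q+\beta'/P\equiv-\alpha/Q-\beta/P$.

From (\ref{E:adj}) and (\ref{E:flip}) we get $h\kappa=(P+Q)k_*+(\lambda+1)k$. Together
with (\ref{E:model}) this gives, modulo $\bZ$,
$$-\frac{\alpha}{Q}-\frac{\beta}{P}\equiv
\frac{\kappa}{k}-\frac dk\Bigl(\frac1P+\frac1Q\Bigr)
=\frac1h+\frac{\lambda}{h}\Bigl(1-\frac1P-\frac1Q\Bigr).$$
The same congruence holds for $V'$ with $-\lambda$ in place of $\lambda$. Adding the two
we find $2/h\in\bZ$, that is $h\leq2$.

Since $m\geq2$, part (i) shows that $Z\neq[h]$. So $r\neq n_1,n_2$, the numbers
$n_1,n_2,r$ are integers greater than $2$, $A<2/3$, and $r=n_1n_2/h>n_2\geq n_1$. By
(\ref{E:zeta}) a primitive $r$-th root of unity is an eigenvalue of the monodromy on
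$H^1(F)$. By a theorem of Siersma \cite{Sie} (see also \cite{MPT}), $H^1(F)$ embeds,
compatibly with the horizontal monodromy, into the subspace of the first cohomology of
the transversal Milnor fibre that is fixed by the vertical monodromy.

The numbers $(\lambda-h\alpha)/Q$ and $(\lambda-h\beta)/P$ are the winding numbers of
$U$ and $W$ along $\ell$, so they are integers. By (\ref{E:angles}) the deck
transformation $(h,\lambda)$ acts trivially. It follows that $r$ divides $\lambda$.

On the other hand, (\ref{E:adj}) and (\ref{E:flip}) give
$$\bigl(h-1-(1-A)\lambda\bigr)\frac{k}{k_*}=P+Q-h-APQ
=\bigl(h-1+(1-A)\lambda\bigr)\frac{k'}{k_*'}.$$
The two brackets have the same sign and a nonnegative sum. Thus
$(1-A)|\lambda|\leq h-1\leq1$, so $|\lambda|<3\leq r$ and $\lambda=0$. Now $Q$ divides
$h\alpha$ and $P$ divides $h\beta$. Since $h\leq2$, we conclude that
$\Lambda(-n)=\Lambda(n)$.

\medskip
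(iii) Suppose that $(k_1,k_2)$ and $(k_1',k_2')$ are proportional. Then $d/k_1=d'/k_1'$
by (ii). Lemma~\ref{L:mO}, Corollary~\ref{C:Lef} and the equality $\Lambda'=\Lambda$
give $m'\leq m(O_1')=m(O_1)=m$, which is false. By (\ref{E:adj}) and (ii) both vectors
satisfy the linear equation
$$h(k_1+k_2)+(A-1)h(ak_2+bk_1)=\chi_1k_2+\chi_2k_1.$$
As they are independent, we may compare the coefficients.
\end{proof}

%--------------------------------------------------
\section{Key lemma and the proof of the main result}\label{S:key}

We denote by $M_i$ the multiplicity of $V$ along $O_i$. Note that $M_i\leq m(V)$.
We start with an elementary inequality.

\begin{Lemma}\label{L:line}
Suppose that $f$ depends on $z$ and that $V$ contains the punctured $z$-axis $O_1$ and
another orbit $O_2$. Take $(x_0,y_0,z_0)\in O_2$. Let $w_*$ be the least weight of
those of the variables $x,y$ that do not vanish on $O_2$, and let $s$ be the number of
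points of $O_2$ on the line $x=x_0$, $y=y_0$. Then
$$d\geq M_1w_*+sM_2k_1\geq M_1k_2+M_2k_1.$$
If $d=M_1k_2+M_2k_1$, then after a weighted homogeneous change of coordinates that
preserves $O_1$, the variable $y$ has weight $k_2$ and $f(0,y,z)=cy^{M_1}z^{M_2}$ with
$c\neq0$.
\end{Lemma}

\begin{proof}
The polynomial $f(x_0,y_0,z)$ is not zero, since otherwise the irreducible surface $V$
would be the cylinder over the closure of the orbit of $(x_0,y_0)$. It has $s$ roots of
multiplicity at least $M_2$. So $f$ has a monomial $x^iy^jz^l$ with $l\geq sM_2$ and
$x_0^iy_0^j\neq0$. Since $i+j\geq M_1$ and $k_2$ divides $w_*$, both inequalities follow.

In the case of equality $w_*=k_2$, so we may assume that $y_0\neq0$ and $y$ has weight
$k_2$. The weight of every variable that does not vanish on $O_2$ is a multiple of
$k_2$. Subtracting suitable monomials in $y$ from $x$ and $z$ we move $O_2$ to the
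$y$-axis. Then $f(0,y,z)$ is nonzero and divisible by $y^{M_1}z^{M_2}$, which has
degree $d$.
\end{proof}

If $m<m'$, then the assumption of Lemma~\ref{L:rigid} fails, so
Lemmas~\ref{L:toric}--\ref{L:ab} apply. The next lemma shows that $V$ then has the
numerical invariants of the surface $x^h=y^az^b$.

\begin{Lemma}[Key Lemma]\label{L:Key}
Suppose that $m<m'$ and keep the notation of Lemma~\ref{L:ab}. Then $f$ depends on $z$,
$Z=[h]$, $M_1=a$ and $M_2=b$. If $O_1$ is singular, then $(P_1,Q_1)=(a,h)$.
\end{Lemma}

\begin{proof}
If $f$ does not depend on $z$, then it is a binomial $c_1x^i+c_2y^l$ with $i,l\geq2$
coprime. Then $m=\min(i,l)$ and $Z=[i]+[l]-[il]$, contrary to Lemma~\ref{L:ab}(i).

For a real number $c$ put
$$\pi_c(M)=M^2-hM+hc(1-AM).$$
By Lemma~\ref{L:ab}(i) we have $\pi_r(M)=(M-n_1)(M-n_2)$. By Lemma~\ref{L:ab}(iii),
$\pi_a(M)=(M-P_1)(M-Q_1)$ if $O_1$ is singular, and $\pi_a(1)=1-\chi_1=0$ if $O_1$ is
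smooth. The same applies to $b$ and $O_2$. In all cases
\begin{equation}\label{E:roots}
 \pi_a(M_1)=\pi_b(M_2)=0.
\end{equation}

If $r$ equals $n_1$ or $n_2$, then $Z=[h]$, $A=1/h$ and $\pi_c(M)=(M-h)(M-c)$. Since
$M_i\leq m<h$, the lemma follows from (\ref{E:roots}).

Suppose that $r\neq n_1,n_2$. We will derive a contradiction. Now $n_1,n_2,r$ occur in
$Z$, so $M_i\leq m<n_1\leq n_2$ and $A<2/3$. We have $a\geq0$, because $ha=P_1Q_1$ if
$O_1$ is singular and $ha(1-A)=h-1$ if $O_1$ is smooth. Similarly $b\geq0$. Put
$\theta=k_1/k_2\geq1$. Then $r=a+b\theta\geq\max(a,b)$. By (\ref{E:roots}),
\begin{equation}\label{E:diff}
 h(r-a)(1-AM_1)=\pi_r(M_1)=(n_1-M_1)(n_2-M_1)>0.
\end{equation}
Thus $1-AM_1>0$, and in the same way $1-AM_2>0$. We can rewrite (\ref{E:roots}) as
\begin{align*}
 h(M_1-a)(1-AM_1)&=M_1^2(1-Ah),\\
 h(M_2-b)(1-AM_2)&=M_2^2(1-Ah).
\end{align*}
So $M_1-a$ and $M_2-b$ have the sign of $1-Ah=(1-n_1/r)(1-n_2/r)\neq0$. By
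Lemma~\ref{L:line} we have $(M_1-a)k_2+(M_2-b)k_1\leq0$. Hence the sign is negative and
$n_1<r<n_2$, that is $w_2<k_2<w_1$.

It follows that $y=0$ on $O_2$. Then $x\neq0$ on $O_2$ because $O_2\neq O_1$, and
$z\neq0$ on $O_2$ because $k_2\neq w_1$. In Lemma~\ref{L:line} we thus have $w_*=w_1$
and $s=w_1/k_2$, which gives
$$n_1-M_1\geq M_2\theta.$$
Since $An_2>1$, we also have $n_2-M_1>n_2(1-AM_1)$. Substituting both inequalities
and $r-a=b\theta$ into (\ref{E:diff}) we get $hb>M_2n_2$. Therefore
$$\pi_b(M_2)>M_2\bigl(M_2-h+n_2(1-AM_2)\bigr)
=M_2n_2\Bigl(1-\frac{n_1}{r}\Bigr)\Bigl(1-\frac{M_2}{n_1}\Bigr)>0,$$
contrary to (\ref{E:roots}).
\end{proof}

%--------------------------------------------------
\subsection{Proof of Theorem~\ref{T:main}}\label{S:proof}

The homeomorphism preserves the singular loci \cite{AC1,Le}, so it maps irreducible
components of $V$ to irreducible components of $V'$. The components are weighted
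homogeneous and the multiplicity is additive. Hence we may assume that $V$ and $V'$ are
irreducible and singular. If the singularities are isolated, the theorem is the result
of \cite{Sae,XY}. Assume that they are not isolated and, to obtain a contradiction,
that $m<m'$. We use Lemmas~\ref{L:ab} and~\ref{L:Key} and show that
$$m'\leq\min(h,a+b)\leq m.$$

We begin with $V'$. Since $Z=[h]$, Lemma~\ref{L:Z} gives $m'\leq h$, and by (\ref{E:Z})
the weights of $V'$ are $d'/h$, $k_1'$, $k_2'$. By Lemma~\ref{L:type} the multiplicities
of $V'$ along $O_1'$, $O_2'$ are $a$, $b$. Recall that $d'=ak_2'+bk_1'$. If $d'/h$ is the
greatest weight, then $a+b\geq h\geq m'$. Otherwise one of the $k_i'$ is the greatest
weight, and we may take $O_i'$ as the $z$-axis. If the equation of $V'$ does not depend
on $z$, then $m'$ equals $a$ or $b$. If it does, then by Lemma~\ref{L:line} it contains,
in suitable coordinates, a monomial of order $a+b$. In all cases $m'\leq a+b$.

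Now consider $V$. By Lemma~\ref{L:line} we may assume that the weights of $x,y,z$ are
$d/h,k_2,k_1$, the last one being the greatest, and that $f(0,y,z)=y^az^b$. A monomial
of $f$ in which $x$ and $y$ have the exponents $i$ and $j$ has the order
$$\Phi(i,j)=\frac{d+i(k_1-d/h)+j(k_1-k_2)}{k_1}.$$
This affine function is nondecreasing in $i$ and $j$, and $\Phi(0,a)=a+b$,
$\Phi(h,0)=h$.

The transversal curve $f(x,y,1)=0$ has $a$ Newton--Puiseux roots $y=y_l(x)$ through the
origin. Its multiplicity is $a$, so the line $x=0$ is not tangent to it. If $a>1$, it is
equisingular to $x^h+y^a=0$, so the difference of any two roots has order $h/a$. Let
$\rho$ be the minimum of $h/a$ and the orders of the roots. Every monomial $x^iy^j$ of
$f(x,y,1)$ satisfies $i+\rho j\geq\rho a$. Consequently
$$m\geq\min\bigl(\Phi(0,a),\Phi(\rho a,0)\bigr).$$
If $\rho=h/a$, this is the required inequality.

Let $\rho<h/a$. Then all roots have the same initial term $cx^\rho$. So $\rho$ is an
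integer and the monomial $x^\rho y^{a-1}$ occurs in $f(x,y,1)$. This means that
$\rho d/h=k_2+ek_1$ for an integer $e$. Since $d/h\leq k_1$, we have $e\leq\rho-1$, and
$$\Phi(\rho a,0)=a+b+a(\rho-1-e)\geq a+b.$$
Thus $m\geq\min(h,a+b)\geq m'$, a contradiction. By symmetry $m=m'$.
\ \rule{0.5em}{0.5em}

%--------------------------------------------------
\section{Corollaries}\label{S:cor}

Saeki \cite{Sae} proved the topological invariance of the weights for isolated
singularities in $\bC^3$. Here is a counterpart for non-isolated ones. The surface
$x^2=y^2z$ shows that the assumption on the fundamental group cannot be dropped.

\begin{Corollary}
Let $V,V'$ be irreducible weighted homogeneous surfaces with non-isolated
singularities and the same topological type. If $\pi_1(V_\reg)$ is not abelian, then
$V$ and $V'$ have the same degree and, up to order, the same weights.
\end{Corollary}

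\begin{proof}
By Lemma~\ref{L:rigid} we have $d=d'$, $\Gamma\cong\Gamma'$, and corresponding singular
orbits have the same isotropy orders. The group $\Gamma$ determines $\chi(C_\reg)$
through the rank of its abelianization. It determines the isotropy orders $k(O)>1$ of
the smooth orbits through its conjugacy classes of maximal finite subgroups. So the
left-hand side of the formula in Lemma~\ref{L:Z} is the same for $V$ and $V'$.
\end{proof}

The image of a finite mapping with weighted homogeneous components is a weighted
homogeneous surface. Hence the assumption of finite determinacy can be removed from the
two-dimensional case of the multiplicity theorem of \cite{SS1}.

\begin{Corollary}
Let $\phi,\phi'\colon(\bC^2,0)\to(\bC^3,0)$ be finite weighted homogeneous mappings. If
they are topologically right-left equivalent, then their images have the same
multiplicity.
\end{Corollary}

Finally we state a version for functions that are not necessarily reduced.

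\begin{Corollary}
If nonzero weighted homogeneous polynomials in three variables are topologically
right-left equivalent at the origin, then they have the same order.
\end{Corollary}

\begin{proof}
The equivalence matches the irreducible components of the zero sets. By
Theorem~\ref{T:main} corresponding components have the same multiplicity. The exponent
of an irreducible factor is the winding number of the function along a meridian of
its component, so the exponents agree as well.
\end{proof}

%--------------------------------------------------
\end{document}
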